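\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Cubic graphs, edge contraction,\\
and a short proof of a scissors congruence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Liu and Osserman attached a rational polytope to every graph with all
  degrees equal to one or three. Fernandes, de Pina, Ram\'irez Alfons\'in,
  and Robins proved that, for connected graphs, the numbers of vertices and
  edges determine this polytope up to unimodular scissors congruence.
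  We give a short, self-contained proof. The idea is to define the polytope
  for larger degrees too, in such a way that contracting an edge merely
  renames a variable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and connected, and loops and parallel edges
may occur. A \emph{leaf} is a vertex of degree one and a \emph{node} is a
vertex of degree at least three. In a \emph{$\{1,3\}$-graph}, every degree
is one or three. We assume that there is at least one node, which among
$\{1,3\}$-graphs excludes only the single edge.

Let $S(a,b,c)$ denote the system of inequalities
\[
  a+b+c\le 1,\qquad a\le b+c,\qquad b\le a+c,\qquad c\le a+b.
\]
It is symmetric in $a,b,c$ and confines each of them to $[0,\frac12]$.
Given a $\{1,3\}$-graph $G$ with $m$ edges, take a variable $w_e$ for each
edge $e$. At each node impose $S(w_e,w_f,w_g)$, where $e,f,g$ are the
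incident edges and a loop is listed twice. The solutions form the rational
polytope $\calP_G\subset\IR^m$ of Liu and Osserman~\cite{LO}. They
conjectured, and Wakabayashi~\cite{W} proved, that its Ehrhart
quasi-polynomial $t\mapsto|t\calP_G\cap\ZZ^m|$ depends only on the numbers
of vertices and edges of~$G$.

One would like to explain such an equality by cutting and reassembling.
Call a matrix \emph{unimodular} if it belongs to $\mathrm{GL}_m(\ZZ)$.

\begin{question}[Haase and McAllister {\cite[Question~4.1]{HM}}]\label{qst}
  Let two rational polytopes in $\IR^m$ have equal Ehrhart
  quasi-polynomials. Can one of them be partitioned into finitely many
  relatively open simplices that are carried to a partition of the other
  by maps $x\mapsto Ux+b$, one for each simplex, with $U$ unimodular and
  $b\in\ZZ^m$?
\end{question}

Turner and Wu~\cite{TW} found counterexamples among rational triangles.
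For lattice polytopes, a recent preprint of Liu, Tang, and Tao~\cite{LTT}
gives a positive answer. The polytopes $\calP_G$ are not lattice polytopes,
and the scissors congruence between them is the main theorem of Fernandes,
de Pina, Ram\'irez Alfons\'in, and Robins~\cite[Thm.~3]{FPRR}. We prove
that theorem in the following form.

\begin{thm}\label{thm:main}
  If two connected $\{1,3\}$-graphs $G$ and $G'$ have equally many vertices
  and equally many edges, then there are a homeomorphism
  $\phi\colon\calP_G\to\calP_{G'}$ and a rational triangulation of $\calP_G$
  on each simplex of which $\phi$ is multiplication by a unimodular matrix.
\end{thm}

The maximal simplices dissect $\calP_G$ into polytopes whose unimodular
images dissect $\calP_{G'}$, which is the statement in~\cite{FPRR}. The
relative interiors of all the simplices give the partition required in
Question~\ref{qst}, with $b=0$.

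Most of the work in~\cite{FPRR} goes into showing that $G$ can be turned
into $G'$ by local moves called nearest neighbor interchanges (NNIs).
Cycles are cut open, the resulting trees are straightened into caterpillars,
the caterpillars are sorted, and the cuts are glued back. Other proofs of
this connectivity theorem pass through pants decompositions~\cite{HT,W} or
Hamiltonian graphs~\cite{C}. A bijection of polytopes for each NNI is then
quoted from~\cite[Prop.~6.3]{W}.

Our proof assumes neither of these results. We define $\calP_G$ for nodes
of any degree by stringing copies of $S$ into a chain. One symmetric
inequality, checked without cases, shows that the entries of a chain may be
reordered. Two chains placed end to end form a chain, so edges may be
contracted. The only graph theory left is that a connected graph contracts
to one with a single node.

Several ingredients are borrowed. Lemma~\ref{lem:four} is a calculation of
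Nohara and Ueda~\cite[Prop.~3.5]{NU} with the perimeter inequalities added.
Its quantity $p$ is the tropical form of an invariant used by Belmans,
Galkin, and Mukhopadhyay~\cite[\S1.1]{BGM}, and the local bijection it
produces is Wakabayashi's. A chain is the system of a caterpillar, and
neighboring legs of a caterpillar are also exchanged
in~\cite[Lemma~7]{FPRR}. Proving independence of the graph by contraction is
a standard device for commutative Frobenius algebras; see, for
instance,~\cite{DM}. Our contribution is to apply that device directly to
the inequalities defining $\calP_G$.

Section~\ref{sec:shears} introduces the maps we use and proves the symmetric
inequality. Section~\ref{sec:contraction} treats chains and contraction,
and Section~\ref{sec:scissors} proves Theorem~\ref{thm:main}. Some
by-products are collected in Section~\ref{sec:remarks}.

\section{Shears}\label{sec:shears}

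A \emph{shear} of $\IR^m$ is a map that alters a single coordinate, by
\[
  w_i\longmapsto w_i\pm\max\{\lambda(w),\mu(w)\},
\]
where $\lambda$ and $\mu$ are linear forms with integer coefficients that do
not involve $w_i$. Such maps are familiar from combinatorial
mutations~\cite{ACGK}. Reversing the sign gives the inverse, so a shear is a
homeomorphism. Write $\calP\sim\calQ$ if some composition of shears and
permutations of coordinates maps $\calP$ onto $\calQ$. This is an
equivalence relation.

The next lemma concerns two triangles with a common side $y$. When $y$ is
traded for the larger of the two perimeters, the inequalities no longer
record how the other four sides were paired.

\begin{lem}\label{lem:four}
  For real numbers $a,b,c,d,y$, put $s=a+b+c+d$ and $p=y+\max\{a+b,c+d\}$.
  Then $S(a,b,y)$ and $S(y,c,d)$ both hold if and only if
  \begin{equation}\label{eq:sym}
    \max_{x\in\{a,b,c,d\}}\max\{2x,\,s-2x\}\ \le\ p\ \le\ \min\{s,1\}.
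  \end{equation}
\end{lem}

\begin{proof}
  Let $M=\max\{a+b,c+d\}$, so that $\min\{a+b,c+d\}=s-M$. Solved for $y$,
  the eight inequalities read
  \[
    \max\{a-b,\,b-a,\,c-d,\,d-c\}\ \le\ y\ \le\ \min\{s-M,\,1-M\}.
  \]
  Add $M$ throughout. Adding $a+b$ to the four differences gives
  $2a,\,2b,\,s-2d,\,s-2c$, and adding $c+d$ gives $s-2b,\,s-2a,\,2c,\,2d$.
  The left side becomes the maximum of these eight numbers, and we
  get~\eqref{eq:sym}.
\end{proof}

\section{Edge contraction}\label{sec:contraction}

Let $x_1,\dots,x_k$ be variables, not necessarily distinct, with $k\ge3$.
The \emph{chain} $S(x_1,\dots,x_k)$ is the system
\[
  S(x_1,x_2,y_2),\quad S(y_2,x_3,y_3),\quad\dots,\quad S(y_{k-2},x_{k-1},x_k),
\]
where $y_2,\dots,y_{k-2}$ are $k-3$ new variables, called \emph{auxiliary}.
In other words, it consists of the \emph{links} $S(y_{i-1},x_i,y_i)$ for
$2\le i\le k-1$, where $y_1$ stands for $x_1$ and $y_{k-1}$ for $x_k$. For
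$k=3$ it is the original system.

Now let $G$ be any graph whose vertices are leaves or nodes. At each node,
list the incident edges $e_1,\dots,e_k$ in some order, loops twice, and
impose the chain $S(w_{e_1},\dots,w_{e_k})$. Each node has its own auxiliary
variables. Let $\calP_G$ be the set of solutions, with both the edge
variables and the auxiliary variables as coordinates. For a $\{1,3\}$-graph,
this is the polytope defined in Section~\ref{sec:intro}.

\begin{lem}\label{lem:order}
  Up to $\sim$, the polytope $\calP_G$ does not depend on the orders chosen
  at the nodes.
\end{lem}

\begin{proof}
  It suffices to exchange consecutive entries $x_i$ and $x_{i+1}$ of one
  chain $S(x_1,\dots,x_k)$. If $i=1$ or $i=k-1$, they lie in the same link
  and the system does not change. Otherwise $y=y_i$ is auxiliary. With
  $(a,b,c,d)=(y_{i-1},x_i,x_{i+1},y_{i+1})$, the exchange replaces
  \[
    S(a,b,y),\ S(y,c,d)\qquad\text{by}\qquad S(a,c,y),\ S(y,b,d).
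  \]
  All other inequalities are unchanged and do not involve $y$. The variables
  $a,b,c,d$ may coincide with one another, but none of them is $y$. Hence
  \[
    y\mapsto y+\max\{a+b,c+d\}\qquad\text{and}\qquad
    y\mapsto y+\max\{a+c,b+d\}
  \]
  are shears. Apply the first to the old polytope and the second to the new
  one. By Lemma~\ref{lem:four} the two images are equal,
  since~\eqref{eq:sym} is symmetric in $b$ and $c$.
\end{proof}

As usual, the \emph{contraction} $G/e$ is obtained by deleting the edge $e$
and identifying its ends. Edges parallel to $e$ become loops.

\begin{lem}\label{lem:contract}
  If the edge $e$ joins two distinct nodes of $G$, then
  $\calP_G\sim\calP_{G/e}$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:order}, we may list $e$ last at one of its ends and
  first at the other. The two chains are then $S(x_1,\dots,x_j,w_e)$ and
  $S(w_e,z_1,\dots,z_h)$, and $w_e$ occurs nowhere else. Their links,
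  written one after another, are exactly the links of
  \[
    S(x_1,\dots,x_j,z_1,\dots,z_h),
  \]
  with $w_e$ serving as the auxiliary variable $y_j$. This is a chain for
  the merged node of $G/e$. With this order at the merged node, $G$ and
  $G/e$ have the same system, up to the names of the variables.
\end{proof}

\section{Scissors congruence}\label{sec:scissors}

The two cubic graphs on two vertices illustrate the argument. One has three
parallel edges $1,2,3$, and the other has loops $1,2$ joined by an edge $3$.
Contracting edge $3$ in either graph leaves one node with two loops, the
chains being $S(w_1,w_2,w_1,w_2)$ and $S(w_1,w_1,w_2,w_2)$. The respective
shears $p=w_3+w_1+w_2$ and $p=w_3+\max\{2w_1,2w_2\}$ take both polytopes onto
\[
  \bigl\{(w_1,w_2,p)\ :\ \max\{2w_1,2w_2\}\le p\le\min\{2w_1+2w_2,\,1\}\bigr\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $G$ and $G'$ have $n$ vertices and $m$ edges. Summing degrees shows
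  that each has $(3n-2m)/2$ leaves. In each graph, contract edges between
  distinct nodes for as long as possible. By connectivity, a single node
  remains. It carries all the leaves, and it has $m-n+1$ loops, because
  contraction preserves the number of edges minus the number of vertices.
  So $G$ and $G'$ contract to the same graph, and
  Lemmas~\ref{lem:order} and~\ref{lem:contract} give a composition $\phi$ of
  shears and permutations with $\phi(\calP_G)=\calP_{G'}$.

  Any such composition is given by a unimodular matrix on each closed region
  of some finite arrangement of rational hyperplanes. This holds for the
  identity, and it persists when we next apply a permutation. If we next
  apply a shear with forms $\lambda$ and $\mu$, add the hyperplane
  $\lambda(Uw)=\mu(Uw)$ for each of the current matrices $U$ (none is needed
  if $\lambda=\mu$). On each new region, one of the two forms attains the
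  maximum throughout. There the new matrix arises from $U$ by adding to one
  row an integer combination of the others, so it is unimodular.

  The arrangement for $\phi$ cuts $\calP_G$ into a complex of rational
  polytopes. Its barycentric subdivision is the required triangulation.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

Shears permute $\ZZ^m$ and commute with multiplication by nonnegative
scalars. Hence $\phi$ matches the lattice points of $t\calP_G$ with those of
$t\calP_{G'}$ for every real $t\ge0$, which reproves the conjecture of Liu
and Osserman. If each chain is drawn as a caterpillar, the nontrivial
exchanges in Lemma~\ref{lem:order} become NNIs. Thus the connectivity
theorem for $\{1,3\}$-graphs also comes out of the proof.

The contracted edges may be taken from prescribed spanning trees of $G$ and
$G'$. Our shears alter only auxiliary variables, so $\phi$ then preserves
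the weights of the edges outside the trees and of the edges at leaves,
once these are matched between $G$ and $G'$. Compare~\cite[Cor.~10]{FPRR}.

Degree three was used only to count the leaves. With the definition in
Section~\ref{sec:contraction}, the conclusion of Theorem~\ref{thm:main}
holds for any two connected graphs whose vertices are leaves or nodes,
provided that they have the same number of leaves and the same cycle rank.

Growing one node by absorbing one neighbor at a time uses $O(m^2)$ shears.
Each shear cuts a convex piece into at most two, so $2^{O(m^2)}$ convex
pieces suffice to reassemble $\calP_G$ into $\calP_{G'}$. We do not know how
fast the least possible number of pieces grows.

\end{document}
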